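\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defi}[lemma]{Definition}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Go}{\Gamma^{\circ}}
\newcommand{\eps}{\epsilon}
\let\notto\nrightarrow

\title{The exact range of the Foniok--Tardif theorem\\ on right adjoints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Foniok and Tardif proved that a central Pultr functor has a right adjoint
if its base is a vertex or an arc and the rest of its template is a tree.
For every relational signature we determine exactly which trees can serve
as the base in such a theorem. For these bases we remove the hypothesis on
the rest of the template, and give a necessary and sufficient condition for
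a right adjoint to exist. We show that the necessary condition of Foniok and
Tardif is not sufficient, already for digraphs. For relational structures it
is not sufficient even when the template consists of trees. For functors
defined on digraphs, we also determine the output signatures in which all
tree templates have right adjoints, and we bound the size of the right
adjoints of digraph functors by a tower of optimal height.
\end{abstract}

\section{Introduction}

Write $G\to H$ if the relational structure $G$ has a homomorphism to $H$.
A \emph{functor} is a construction $\Gamma$ on finite structures that
preserves this relation. A functor $\Omega$ is a \emph{right adjoint} of
$\Gamma$, and $\Gamma$ a \emph{left adjoint} of $\Omega$, if
$\Gamma(G)\to H$ is equivalent to $G\to\Omega(H)$ for all $G$ and $H$.
We study the \emph{central Pultr functors}. Such a functor is described by a
template, made of a \emph{base} $P$, a structure $Q$ for each output
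relation, and some homomorphisms of $P$ to $Q$. It always has a left adjoint
$\Lambda$~\cite{Pultr}. The question is when it also has a right adjoint.

Foniok and Tardif~\cite{FT} raised this question for digraphs. They showed
that a right adjoint can exist only if $\Lambda(T)$ is homomorphically
equivalent to a tree for every tree $T$. Their main theorem provides a right
adjoint when $P$ is a vertex or an arc and $Q$ is a tree. Dalmau, Krokhin
and Opr\v{s}al~\cite{DKO} extended both results to all signatures. They also
treated templates made of trees in which any two images of $P$ share at most
one vertex. Both papers leave open whether the necessary condition is
sufficient. Related adjoints for Datalog programs were constructed by ten
Cate, Dalmau and Opr\v{s}al~\cite{CDO}.

Our main result, Theorem~\ref{thm:main}, finds all the trees $P$ that can
replace the vertex and the arc when the output signature is unrestricted. We
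call them \emph{prunable}. Among oriented trees they are the stars, while in
richer signatures they include every tree in which no relation symbol is used
twice. For a prunable base and \emph{arbitrary} structures $Q$, the theorem
says that $\Gamma$ has a right adjoint if and only if it is equivalent to its
part $\Go$ formed by the homomorphisms that factor through trees. For every
other tree $P$, some template made of trees has no right adjoint, although
its $\Lambda(T)$ is a tree for every tree $T$. This answers the question
of~\cite{DKO} in the negative. Proposition~\ref{prop:cycle} does the same for
the original question on digraphs, with $P$ a single vertex.

Theorem~\ref{thm:sig} fixes the output signature instead of the base. For
functors defined on digraphs, all tree templates have right adjoints
precisely when the output is a digraph or has only unary relations. In the
digraph case, a base of diameter $d\ge2$ gives a right adjoint whose size is
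a tower of height $d$, and this height is optimal.

The negative results are explicit constructions, and we present them first,
in Sections~\ref{sec:cycle} to~\ref{sec:two}. The positive results develop an
idea of \cite{FT,DKO}: a vertex of $\Omega(H)$ should record which elements
of $H$ can occur on subtrees of $Q$.

\section{Templates, functors and a necessary condition}

Signatures and structures are finite, and arities are positive. An
\emph{edge} is a tuple in one of the relations, tagged with its symbol. The
edges of a digraph are its \emph{arcs}. A structure is a \emph{tree} or a
\emph{forest} if its vertex--edge incidence multigraph is one. Subtrees need
not be induced. A \emph{position} is a pair $(R,i)$, where $R$ is a symbol
and $i$ is one of its coordinates. A structure is \emph{smooth} if every
vertex occupies every position in some edge. If $G$ is smooth, then any
homomorphism of a subtree of a tree $T$ to $G$ extends to $T$.

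\begin{defi}
A \emph{template} with input signature $\sigma$ and output signature $\tau$
consists of a nonempty $\sigma$-structure $P$, the \emph{base}, and, for each
$k$-ary $R\in\tau$, a $\sigma$-structure $Q_R$ with homomorphisms
$\eps_{R,1},\dots,\eps_{R,k}:P\to Q_R$. It is a \emph{tree template} if $P$
and all $Q_R$ are trees.

For a $\sigma$-structure $G$, the $\tau$-structure $\Gamma(G)$ has vertex set
$\Hom(P,G)$, and an $R$-edge $(h\eps_{R,1},\dots,h\eps_{R,k})$ for each
$h:Q_R\to G$. For a $\tau$-structure $F$, the $\sigma$-structure $\Lambda(F)$
is made of a copy of $P$ for each vertex and a copy of $Q_R$ for each
$R$-edge, identified along the maps $\eps_{R,i}$.
\end{defi}

We have $\Lambda(F)\to G$ if and only if $F\to\Gamma(G)$~\cite{Pultr}. To
construct a right adjoint of $\Gamma$ it is enough to find $\Omega(H)$ for
each $H$ separately, since $\Omega$ is then automatically a functor.

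\begin{defi}
Let $\Go(G)$ be defined like $\Gamma(G)$, but using only the homomorphisms
$P\to G$ and $Q_R\to G$ that factor through a tree. We call $\Gamma$
\emph{tree-like} if $\Gamma(G)\to\Go(G)$ for every $G$.
\end{defi}

Note that $\Go$ is a functor and commutes with disjoint unions. For a tree
template, $\Go=\Gamma$.

\begin{theorem}\label{thm:nec}
If $\Gamma$ has a right adjoint $\Omega$, then $\Gamma$ is tree-like.
\end{theorem}

\begin{proof}
We use the sparse incomparability lemma (\cite{NR}; for structures,
\cite{FV}): if $G\notto K$, then there are structures $G'$ of arbitrarily
large girth with $G'\to G$ and $G'\notto K$.

Suppose that $\Gamma(G)\notto\Go(G)$, so that $G\notto K=\Omega(\Go(G))$.
Take $G'$ of girth so large that every image of $P$ or of a $Q_R$ in $G'$ is
a forest. Passing to a component, we may assume that $G'$ is connected. The
components of such a forest can then be joined by walks, so every
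homomorphism of $P$ or $Q_R$ to $G'$ factors through a tree. Hence
$\Gamma(G')=\Go(G')\to\Go(G)$, which gives the contradiction $G'\to K$.
\end{proof}

\begin{defi}
A vertex of a tree is \emph{shared} if it lies in at least two edges. A
position $(R,i)$ is \emph{peripheral} if some $R$-edge has a shared $i$-th
vertex, and no such edge has any other shared vertex. To \emph{prune} this
position is to delete all these edges, with their unshared vertices. A tree
is \emph{prunable} if some sequence of prunings leaves at most one edge.
\end{defi}

An oriented tree is prunable if and only if it is a star, that is, has
diameter at most $2$. Indeed, an arc with both ends shared prevents both
positions from being peripheral.

\section{Example: A template with one cycle}\label{sec:cycle}

\begin{prop}\label{prop:cycle}
There is a template from digraphs to digraphs, with $P$ a single vertex and
$Q$ connected, such that $\Lambda(T)$ is homomorphically equivalent to a tree
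for every tree $T$, but $\Gamma$ has no right adjoint.
\end{prop}

\begin{proof}
We use a triad in the manner of~\cite{HNZ}, built from the zigzag paths
of~\cite{BDJN}. Take the tree with vertices $o,1,2,3,1',2',3'$ and the six
arcs $io$ and $ii'$ for $i=1,2,3$, listed in a fixed order. For a set $I$ of
these arcs, let $L_I$ be the oriented path consisting of a forward arc, six
segments indexed by the six arcs, and another forward arc. The segment
indexed by $e$ is $\to\leftarrow\to$ if $e\in I$, and is a forward arc
otherwise. Counting forward minus backward steps from the start defines
levels, and the ends of $L_I$ are its only vertices of levels $0$ and $8$. We
have $L_I\to L_J$ if and only if $J\subseteq I$. This is because a zigzag
folds onto an arc, whereas a one-arc segment is the middle of a directed path
with three arcs and no arc of a zigzag is.

Replace each of the six arcs $e$ by $L_{\{e\}}$, and call the resulting tree
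$C$. By comparing levels, a homomorphism $L_I\to C$ maps $L_I$ onto some
$L_{\{e\}}$ with $e\in I$, and every such $e$ occurs.

Form an oriented cycle $Z$ through vertices $z_0,\dots,z_5,z_6=z_0$. Join
$z_{j-1}$ and $z_j$ by $L_{I_j}$, starting at the one with even index, where
$I_1,\dots,I_6$ are
\[
\{11',2o\},\ \{11',3o\},\ \{1o,33'\},\ \{2o,33'\},\ \{22',3o\},\ \{22',1o\}.
\]
When we go once around $Z$ and map it to $C$, the images of
$z_0,\dots,z_6$ must be
\[
1,1',1,o,2,2',2\qquad\text{or}\qquad 2,o,3,3',3,o,1 .
\]
So $Z\notto C$, but the connected double cover of $Z$ maps to $C$, with the
two lifts $s,t$ of $z_0$ going to $1$ and $2$.

Let $G$ consist of $Z$, a copy of $C$, and a path $L_{\{1o,2o\}}$ from $z_0$
to the vertex $o$ of that copy. Let $Q$ be the connected double cover of $G$,
and let $\eps_1,\eps_2$ send the single vertex of $P$ to $s,t$. The
homomorphism above extends to $Q\to C$. Since an automorphism of $Q$
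exchanges $s$ and $t$, both $(1,2)$ and $(2,1)$ are arcs of $\Gamma(C)$.
Hence every tree $T$ maps to $\Gamma(C)$, and $\Lambda(T)\to C$. If $T$ has
an arc, then also $C\to Q\to\Lambda(T)$. Otherwise $\Lambda(T)$ is a vertex.

The covering map gives a loop in $\Gamma(G)$. By Theorem~\ref{thm:nec}, it
remains to show that $\Go(G)$ has no loop. Suppose that $h:Q\to G$ factors
through a tree and $h(s)=h(t)$. The two halves of the cycle of $Q$ give two
homomorphisms $Z\to G$, whose winding numbers around the only cycle of $G$
add up to $0$. Neither number is $0$, for otherwise that homomorphism would
lift to $Q$ and give $Z\to C$. So one of them is negative. Comparing lengths,
that homomorphism is an automorphism of $Z$ which reverses the cyclic order.
It cannot exchange the ends of an arc, so it fixes two vertices, and $Z$
folds onto a path between them. This path lifts to $Q$. Again $Z\to C$, a
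contradiction.
\end{proof}

\section{Example: Tree templates that count}\label{sec:count}

The next construction compares two arbitrarily large numbers across a cut
vertex, which a finite structure $\Omega(H)$ cannot do. A non-regular
language obstructs an adjoint in a similar way for a Datalog program
in~\cite{CDO}. That program relates vertices at unbounded distance. A
template cannot do so, and we store the numbers in neighbourhoods instead.

\begin{prop}\label{prop:count}
Let $P$ be a tree that is not prunable. There are a tree template with base
$P$ and injective maps $\eps_{R,i}$, and a structure $H$, such that no
structure $K$ satisfies
\[
\Gamma(G)\to H\iff G\to K\qquad\text{for all smooth }G.
\]
\end{prop}

\begin{proof}
\emph{Frames.}
Prune $P$ for as long as possible, and let $\Theta\ne\emptyset$ be the set of
positions occupied by shared vertices in the remaining subtree. No
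$\theta\in\Theta$ is peripheral there. So that subtree has an edge with a
shared vertex $u$ in position $\theta$ and a shared vertex $v$ in another
position $\bar\theta$. Choose a further edge at $u$ and one at $v$, in which
these vertices have positions $\alpha(\theta),\beta(\theta)\in\Theta$. The
three edges form a subtree $P_\theta$ of $P$.

In any structure $G$, a \emph{$\theta$-edge at $z$} is an edge with $z$ in
position $\theta$. Its \emph{tip} is the vertex in position $\bar\theta$. A
\emph{$\theta$-frame} is a triple $(a,e,b)$, where $e$ is a $\theta$-edge at
some $z$, $a$ is an $\alpha(\theta)$-edge at $z$, and $b$ is a
$\beta(\theta)$-edge at the tip of $e$. This is the same thing as a
homomorphism $P_\theta\to G$.

Fix $\theta_0\in\Theta$. Its symbol $R_0$ has arity at least $2$. Let
$\vec G$ be the digraph on the vertices of $G$ given by the first two
coordinates of the $R_0$-edges. To \emph{add an arc} is to add an $R_0$-edge
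whose other coordinates are new vertices.

\smallskip\noindent\emph{Marks.}
A \emph{mark} is one of the $36$ triples consisting of a \emph{depth} in
$\mathbb Z_3$, a \emph{rank code} in $\{0,1,2\}$ and a \emph{gap code} in
$\{0,1,2,3\}$. Let $D$ be the transitive tournament on $1,\dots,39$ with the
arc $(1,39)$ reversed. It is strongly connected, and every vertex is on a
directed triangle. Only the pairs $\{1,2\}$ and $\{38,39\}$ have equal
outdegrees, so $D$ has no nontrivial automorphism. Choose distinct vertices
$d_\mu$ of $D$ for the marks $\mu$. Let $B$ consist of $D$, the complete
loopless digraph on the marks and two \emph{blanks}, and the arcs $(d,\mu)$
for all marks $\mu$ and all vertices $d\ne d_\mu$ of $D$.

\smallskip\noindent\emph{Solutions.}
Suppose we are given a homomorphism $\kappa:\vec G\to B$ and, for each
$\theta$, a set of \emph{selected} $\theta$-frames. A $\theta$-edge at $z$ is
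\emph{descending} if $\kappa$ gives marks to $z$ and to the tip, and the
depth of the tip exceeds that of $z$ by one. The codes of such an edge are
those of its tip. A frame is descending if its three edges are. For
$\eta$-edges $a,a'$ at the same vertex, write $a\prec a'$ if there are
selected descending $\eta$-frames $(x,a,y)$ and $(x,a',y')$ in which $y$ has
gap code $1$ and $y'$ has gap code $2$. The data form a \emph{solution} on
$G$ if the following rules hold for all descending $\theta$-frames $(a,e,b)$
and $(a',e,b')$.
\begin{itemize}
\item[(1)] If $a$ and $b$ both have rank code $0$, or both have rank code
$1$, then $(a,e,b)$ is selected.
\item[(2)] If $(a,e,b)$ is selected, $a\prec a'$ and $b\prec b'$, then
$(a',e,b')$ is selected.
\item[(3)] If $a$ and $b$ both have gap code $0$, then $(a,e,b)$ is not
selected.
\end{itemize}

\noindent\emph{The template.}
The vertices of $H$ are the pairs $(\gamma,\Xi)$ with $\gamma:\vec P\to B$
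and $\Xi\subseteq\Theta$. We use three kinds of relations. In each, the maps
$\eps_{R,i}$ are the inclusions of the indicated copies of $P$.
\begin{itemize}
\item For vertices $p,p'$ of $P$, glue two copies of $P$ by identifying $p$
in the first with $p'$ in the second. In $H$, require
$\gamma(p)=\gamma'(p')$.
\item For $\theta\in\Theta$, glue two copies of $P$ along $P_\theta$. In $H$,
require that $\theta\in\Xi$ if and only if $\theta\in\Xi'$.
\item For each rule and each $\theta$, the edges named in the rule, taken as
distinct edges with only the prescribed incidences, form a tree. For (2),
with $\prec$ written out, it has eleven edges covered by six frames. Glue a
copy of $P$ along each frame. In $H$, forbid the tuples whose components
$\gamma$ and $\Xi$ exhibit a violation of the rule.
\end{itemize}
A solution gives a homomorphism $\Gamma(G)\to H$, which sends $g$ to
$(\kappa g,\{\theta: g|_{P_\theta}\text{ is selected}\})$. Conversely, let
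$G$ be smooth. Then its vertices, $R_0$-edges and frames all extend to
homomorphisms of $P$. By the first two kinds of relations, a homomorphism
$\Gamma(G)\to H$ determines a homomorphism $\kappa$ and a selection of
frames. Every instance of a rule extends to the corresponding $Q_R$, so the
rules hold. Thus a smooth $G$ has a solution if and only if $\Gamma(G)\to H$.

\smallskip\noindent\emph{The test structures.}
Define rooted trees $T_n$ in the manner of von Neumann ordinals. For each
$\theta\in\Theta$ and $0\le i<n$, the root of $T_n$ has a $\theta$-edge whose
tip is the root of a new copy of $T_i$. The other vertices of these edges are
new. The root of a copy of $T_i$ has \emph{rank} $i$, and the rank of an edge
is that of its tip.

For $n,m<N$, take $T_{N+1}$ and the $\theta_0$-edge $e_0$ of rank $N$ at its
root. Add an $\alpha(\theta_0)$-edge $a_0$ at the root, leading to a new copy
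of $T_n$. Add a $\beta(\theta_0)$-edge $b_0$ at the tip of $e_0$, leading to
a new copy of $T_m$. In the resulting tree $X$, give each ranked vertex the
following mark. Its depth is its distance from the root modulo $3$. Its rank
code is its rank, truncated at $2$. Its gap code is the rank of its parent
minus its own rank, truncated at $3$, except that the root has gap code $3$
and the tips of $a_0,b_0$ have gap code $0$.

For each vertex $z$ with mark $\mu$, add a new copy of $D$ and arcs to $z$
from all its vertices except $d_\mu$. Finally, glue to every vertex
constructed so far a new copy of the structure on $\mathbb Z_6$ in which each
$k$-ary relation is $\{(j,j+1,\dots,j+k-1):j\in\mathbb Z_6\}$. The result
$G_{n,m}$ is smooth.

There is a homomorphism $\kappa_0:\vec G_{n,m}\to B$ which gives the ranked
vertices their marks and gives no other vertex a mark. It is the identity on
the copies of $D$, winds the $6$-cycles attached to them around triangles,
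and uses blanks elsewhere.

Moreover, \emph{every} $\kappa:\vec G_{n,m}\to B$ gives the ranked vertices
their marks. Indeed, it embeds each copy of $D$ in a strong component of $B$.
There are only $38$ marks and blanks, so it is the identity on that copy.
Then $\mu$ is the only common outneighbour in $B$ of the vertices
$d\ne d_\mu$.

\begin{claim}
$G_{n,m}$ has a solution if and only if $n\ne m$.
\end{claim}

For $n\ne m$ use $\kappa_0$. The descending edges are then the edges of $X$,
read from parent to child. Select the descending frames $(a,e,b)$ in which
$a$ and $b$ have equal ranks. Now $a\prec a'$ implies that the rank of $a'$
exceeds that of $a$ by one, so (1) and (2) hold. Rule (3) concerns only
$(a_0,e_0,b_0)$, which is not selected.

Conversely, take any solution. We show by induction on $i$ that every
descending $\theta$-frame $(a',e,b')$ in $X$, with ranked tips and with $a'$
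and $b'$ of rank $i$, is selected. For $i\le1$ this is (1). Let $i\ge2$, put
$\eta=\alpha(\theta)$, and let $a'$ be an edge at $z$. As $z$ has rank
greater than $i$, it has an $\eta$-edge $a$ of rank $i-1$ and an
$\alpha(\eta)$-edge $x$ of rank $i-2$. The tips of $a$ and $a'$ have
$\beta(\eta)$-edges $y,y'$ of rank $i-2$ with gap codes $1$ and $2$. By
induction $(x,a,y)$ and $(x,a',y')$ are selected, so $a\prec a'$. In the same
way $b\prec b'$ for some $b$ of rank $i-1$. The frame $(a,e,b)$ is selected
by induction, so $(a',e,b')$ is selected by (2). If $n=m$, it follows that
$(a_0,e_0,b_0)$ is selected, contrary to (3). This proves the claim.

Suppose now that $K$ exists. The tip $v$ of $b_0$ cuts $G_{n,m}$ into two
parts. One part, $Y_m$, is the copy of $T_m$ rooted at $v$ with everything
added to it, and it depends only on $m$. The other part does not depend on
$m$. As $K$ is finite, there are $n\ne m$ such that $v$ has the same set of
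images under the homomorphisms $Y_n\to K$ as under the homomorphisms
$Y_m\to K$. Choose $N>n,m$. By the claim, $G_{n,m}\to K$. Replacing $Y_m$ by
$Y_n$ gives $G_{n,n}\to K$, which contradicts the claim.
\end{proof}

In these templates $\Lambda(T)$ is a tree for every tree $T$, because it
arises by repeatedly gluing two trees along a common subtree. When $P$ is an
oriented path with three arcs, $P_\theta=P$ and the second kind of relation
can be omitted. Any two images of $P$ then share at most one arc. So the
overlap of one vertex allowed in \cite[Section~7]{DKO} cannot be enlarged to
one arc.

\section{Example: One binary and one unary relation}\label{sec:two}

\begin{prop}\label{prop:two}
Suppose that $\tau$ has a symbol of arity at least $3$, or has a binary
symbol and at least one other symbol. Then some tree template with digraph
inputs and output signature $\tau$ has no right adjoint.
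\end{prop}

\begin{proof}
Apply Proposition~\ref{prop:count} to the directed path $P_0$ with three
arcs, obtaining trees $Q_R$, a functor $\Gamma_0$ and a structure $H_0$. It
suffices to find a tree template and an $H$ such that, for smooth $G$, we
have $\Gamma(G)\to H$ if and only if $\Gamma_0(G)\to H_0$. We first do this
for a binary symbol $E$ and a unary symbol $U$. Throughout, $G$ is smooth.

\smallskip\noindent\emph{Blocks.}
In a rooted oriented tree, give the root level $0$ and let every arc raise
the level by one. Let $S$ be a rooted oriented tree containing disjoint
copies of the $Q_R$, and a directed path with at least four arcs that meets
every level. The level of $\iota:P_0\to S$ is that of its first vertex. These
levels form an interval of at least two integers. List as
$(\iota_j,\iota_j')$, $j=1,\dots,N$, all pairs with $\iota_j$ one level above
$\iota'_j$. A \emph{table} is a map $t:\Hom(P_0,S)\to H_0$ such that
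$(t(\eps_{R,1}),\dots,t(\eps_{R,k}))$ is an $R$-edge for every $R$.

Then $\Gamma_0(G)\to H_0$ if and only if one can assign a table $t_r$ to each
$r:S\to G$ so that
\begin{equation}\label{eq:tables}
t_r(\iota_j)=t_{r'}(\iota'_j)\quad\text{whenever }r\iota_j=r'\iota'_j .
\end{equation}
Indeed, a homomorphism $f$ gives $t_r(\iota)=f(r\iota)$. Conversely, fix
$g:P_0\to G$. For every $\iota$ there is an $r$ with $r\iota=g$. Hence
\eqref{eq:tables}, applied between consecutive levels, shows that
$t_r(\iota)$ has a single value $f(g)$ over all such pairs. Every $Q_R\to G$
extends to $S$, so $f$ is a homomorphism.

\smallskip\noindent\emph{Links.}
Let $A_j$ be the tree obtained from two copies of $S$ by identifying
$\iota_j$ in the first with $\iota'_j$ in the second. Its second root is one
level above the first. Let $\ell$ bound the distance between the two roots in
all $A_j$. Let $W$ be the oriented path that makes $\ell$ trips through the
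levels $0\nearrow\ell\searrow-\ell\nearrow0$ and then takes one forward step.

Then $W$ maps to a tree $A_j^+\supseteq A_j$, with its ends going to the two
roots in order. To see this, match the $i$-th step of the path between the
roots with a step of the $i$-th trip that has the same initial and final
levels. Each remaining stretch of $W$ ends at the level where it starts. Map
it to a new directed path attached through the appropriate vertex of $A_j$.

\smallskip\noindent\emph{The template.}
A \emph{chain} is a row of copies of $S$, called blocks, in which consecutive
roots are joined by copies of $W$. Let $P$ be the chain with $2N$ blocks. Let
$Q_E$ be the chain with $2N+1$ blocks, with $P$ mapped to its first $2N$ and
to its last $2N$ blocks. Let $Q_U$ consist of $A_1^+,\dots,A_N^+$, with a
copy of $W$ from the second root of each to the first root of the next. Map
$P$ to $Q_U$ by sending blocks $2j-1$ and $2j$ to the two copies of $S$ in
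$A_j$, and the link between them into $A_j^+$ as above.

The vertices of $H$ are the sequences $(t_1,\dots,t_{2N})$ of tables. The
relation $E$ joins $(t_1,\dots,t_{2N})$ to each $(t_2,\dots,t_{2N+1})$. The
relation $U$ requires $t_{2j-1}(\iota_j)=t_{2j}(\iota'_j)$ for all $j$.

An assignment satisfying \eqref{eq:tables}, applied block by block, gives
$\Gamma(G)\to H$. Conversely, suppose that $\Gamma(G)\to H$. Every $P\to G$
extends to a chain that is infinite in both directions. By $E$, each block of
such a chain receives the same table in all windows of $2N$ blocks that
contain it. This table is determined by the window ending at the block, and
also by the window beginning there. If two infinite chains agree on a block
$r:S\to G$, we can join the left half of one to the right half of the other.
So the table depends only on $r$. If $r\iota_j=r'\iota'_j$, then $r$ and $r'$
define a homomorphism $A_j\to G$, which extends to $Q_U$. Thus $U$ gives
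\eqref{eq:tables}.

\smallskip\noindent\emph{Other signatures.}
Join $Q_E$ and $Q_U$ by an arc. The resulting tree, with its three maps from
$P$ and the relation $E\times U$ on $H$, imposes the same conditions for
smooth $G$. Arities can be increased by repeating a map and the corresponding
coordinate. Any spare symbol can be given the tree $P$ and the full relation
on $H$. This covers every $\tau$ in the statement.
\end{proof}

\section{Right adjoints for prunable bases}

\begin{theorem}\label{thm:main}
Let $P$ be a tree in any signature.
\begin{itemize}
\item[(a)] If $P$ is prunable, then for every template with base $P$, the
functor $\Gamma$ has a right adjoint if and only if it is tree-like. In
particular, every tree template with base $P$ has a right adjoint.
\item[(b)] If $P$ is not prunable, then some tree template with base $P$ has
no right adjoint.
\end{itemize}
\end{theorem}

We obtain right adjoints from a bound on the size of quotients.

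\begin{lemma}\label{lem:bound}
Let $\Gamma$ be tree-like, and fix $H$ and $N$. Suppose that every $G$ with
$\Gamma(G)\to H$ maps to some $K$ with at most $N$ vertices and
$\Go(K)\to H$. Then $\Omega(H)$ exists, with at most $N$ vertices.
\end{lemma}

\begin{proof}
Let $G_0$ be the disjoint union of all such $K$, up to isomorphism. Then
$\Gamma(G_0)\to\Go(G_0)\to H$, so $G_0$ maps to one of them, say $K_0$. If
$\Gamma(G)\to H$, then $G\to G_0\to K_0$. If $G\to K_0$, then
$\Gamma(G)\to\Gamma(K_0)\to\Go(K_0)\to H$.
\end{proof}

\begin{defi}
A \emph{family} over a tree $P$ is a finite set of trees $Q$, each with a
possibly empty list of homomorphisms $\eps:P\to Q$, its \emph{copies}. Every
family is understood to include $P$ with the identity. An \emph{instance} is
a structure $G$ with a colouring $\chi$ of its vertices and a labelling $f$
of $\Hom(P,G)$.

A \emph{compression} of the instance is a homomorphism $G\to K$ that is onto
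on vertices and edges, with $\chi$ constant on its fibres, together with a
labelling $f'$ of $\Hom(P,K)$. We write $\chi$ also for the colouring
inherited by $K$. We require that every $h:Q\to K$ with $Q$ in the family has
a \emph{counterpart}: a homomorphism $h^*:Q\to G$ with
\[
\chi h^*=\chi h\qquad\text{and}\qquad f(h^*\eps)=f'(h\eps)
\text{ for every copy }\eps .
\]
The tree $P$ is \emph{compressible} if every instance has a compression whose
size is bounded in terms of the family and the numbers of colours and labels.
\end{defi}

\begin{lemma}\label{lem:edge}
If $P$ has at most one edge, then an instance with $c$ colours and $n$ labels
has a compression with at most $2^{C(cn)^C}$ vertices, where $C$ depends only
on the family and the signature.
\end{lemma}

\begin{proof}
If $P$ is a vertex, treat labels as part of the colours. So we may assume
that labels are carried by edges. The \emph{pattern} of a homomorphism from a
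tree is the colouring and labelling that it induces on the tree. Let $D$
bound the number of edges of the trees in the family. The \emph{type} of a
vertex $z$ lists, for each rooted tree with at most $D$ edges, the patterns
of its homomorphisms to $G$ that send the root to $z$. Let $K$ be the
quotient of $G$ by types. It has the required size. Give each edge of $K$ the
label of one chosen preimage.

Let $T$ be a rooted tree with at most $D$ edges, and let $h:T\to K$. We show
by induction that the pattern of $h$ is listed in the type to which $h$ sends
the root. This is clear for a single vertex. If the root lies in several
edges, split $T$ there and realise the parts at one vertex of that type. If
it lies in one edge $e$, map $e$ to the chosen preimage of $h(e)$. By
induction, the subtrees at the other vertices of $e$ can be realised at the
corresponding vertices of this preimage.
\end{proof}

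\begin{lemma}\label{lem:prune}
If pruning a position of $P$ gives a compressible tree $P'$, then $P$ is
compressible.
\end{lemma}

\begin{proof}
Let the position be $(R,i)$. Let $e_1,\dots,e_m$ be the deleted edges, with
$i$-th vertices $p_1,\dots,p_m$. Fix a family and an instance $(G,\chi,f)$.

\smallskip\noindent\emph{Splitting.}
For a structure $A$, form $A^s$ by replacing the $i$-th entry of each
$R$-edge $a$ with a new vertex $\partial a$, keeping all old vertices. There
is a projection $A^s\to A$, and every $h:A\to A'$ induces
$h^s:A^s\to A'^s$. The $i$-th vertices of the $R$-edges of $P'$ are unshared
in $P$. So we may identify $P'$ with the component of $P^s$ that contains
$p_1,\dots,p_m$.

Let $Q$ be in the family. The components of $Q^s$ are the nodes of a tree
whose links are the $R$-edges of $Q$: an edge links its own component to the
component of its old $i$-th vertex. For a component $X$, let $\bar X$ be the
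subtree of $Q$ consisting of the projection of $X$ and all the links at $X$.
A copy $\eps$ \emph{belongs} to $X$ if $\eps^s[P']\subseteq X$, and then
$\eps[P]\subseteq\bar X$. A link $e$ divides the components into two
\emph{sides}. For a side $\Sigma$, put $Q_\Sigma=\bigcup_{X\in\Sigma}\bar X$.
These two subtrees meet exactly in $e$ and its vertices. The \emph{pattern}
of a homomorphism from $Q_\Sigma$ consists of the colours of the vertices and
the labels of the copies belonging to members of $\Sigma$.

\smallskip\noindent\emph{The compression.}
The \emph{type} of an $R$-edge $a$ of $G$ records the colours of its
vertices. It also lists, for all $Q$, $e$ and $\Sigma$, the patterns of the
homomorphisms $Q_\Sigma\to G$ that send $e$ to $a$. Whenever $z$ is the
$i$-th vertex of an $R$-edge of type $t$, choose one such edge $\rho(z,t)$.

Colour $\partial a\in G^s$ with the type of $a$. Colour an old vertex $z$
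with $\chi(z)$ and the set of those $t$ for which $\rho(z,t)$ exists. Label a
homomorphism $P'\to G^s$, with projection $g:P'\to G$, by the partial
function
\[
(t_1,\dots,t_m)\ \longmapsto\
f\bigl(g\text{ extended by }e_j\mapsto\rho(g(p_j),t_j)\bigr).
\]
The numbers of colours and labels are bounded independently of $G$. So there
is a compression $\pi:G^s\to L$ of bounded size for the components of the
$Q^s$, with the copies $\eps^s|_{P'}$.

Let $K$ be the quotient of $G$ defined by $\pi$ on the old vertices. For each
$R$-edge $b$ of $K$ choose a preimage $a_b$, and give $b$ the type of $a_b$.
Sending $\partial b$ to $\pi(\partial a_b)$ defines a homomorphism
$\lambda:K^s\to L$. For $g:P\to K$, let $f'(g)$ be the label of
$\lambda g^s|_{P'}$, evaluated at the types of $g(e_1),\dots,g(e_m)$. This
value is defined, because $\lambda g^s|_{P'}$ has a counterpart and the
colour of $g(p_j)$ in $L$ lists the type of $g(e_j)$.

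\smallskip\noindent\emph{Counterparts.}
Let $h:Q\to K$. For a component $X$ of $Q^s$, take a counterpart of
$\lambda h^s|_X$ and project it to $G$. If the $i$-th vertex of a link $e$ is
an old vertex of $X$, now mapped to $z$, send $e$ to $\rho(z,t)$, where $t$
is the type of $h(e)$. This gives $h_X:\bar X\to G$. It agrees with $h$ on
colours, on the labels of the copies belonging to $X$, and on the types of
the links at $X$.

We claim that for each side $\Sigma$ of a link $e$, the pattern of
$h|_{Q_\Sigma}$ is listed in the type of $h(e)$. Use induction on $|\Sigma|$,
and let $X\in\Sigma$ be the end of $e$. For any other link $e'$ at $X$, the
edges $h_X(e')$ and $h(e')$ have the same type. By induction, the pattern of
$h$ on the far side of $e'$ is realised by a homomorphism that sends $e'$ to
$h_X(e')$. These homomorphisms and $h_X$ together realise the pattern of $h$
on $Q_\Sigma$ at the edge $h_X(e)$. That edge has the type of $h(e)$, which
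proves the claim. The same gluing, at any one $X$ and along all its links,
gives a counterpart of $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (b) follows from Proposition~\ref{prop:count}, and the necessity in (a)
is Theorem~\ref{thm:nec}. Let $P$ be prunable and $\Gamma$ tree-like. By
Lemmas~\ref{lem:edge} and~\ref{lem:prune}, $P$ is compressible. Take the
family of all components of all forests that are quotients of some $Q_R$,
each with the maps induced by those $\eps_{R,i}$ that land in it.

Regard a homomorphism $f:\Gamma(G)\to H$ as a labelling, and take a
compression $(K,f')$ of bounded size. If $h:Q_R\to K$ factors through a tree,
then it factors through one of these forests. Counterparts on the components
give $h^*:Q_R\to G$ with $f(h^*\eps_{R,i})=f'(h\eps_{R,i})$ for all $i$.
Therefore $f'$ is a homomorphism $\Go(K)\to H$, and Lemma~\ref{lem:bound}
applies.
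\end{proof}

\section{Output signatures and the size of right adjoints}

From now on the inputs are digraphs. Put $\exp_0(x)=x$ and
$\exp_{d+1}(x)=2^{\exp_d(x)}$.

\begin{theorem}\label{thm:sig}
All tree templates with digraph inputs and output signature $\tau$ have right
adjoints if and only if $\tau$ has only unary symbols or consists of one
binary symbol.

In the latter case, let the base have diameter $d\ge2$, and let $H$ have at
most $n$ vertices, $n\ge2$. Then $\Omega(H)$ can be chosen with at most
$\exp_d(Cn)$ vertices, where $C$ depends only on the template. For each $d$,
some such template requires $\exp_d(n/2)$ vertices for $H=K_n$ and all
$n\ge10$.
\end{theorem}

For $d\le1$, the construction of~\cite{FT} already has $2^{O(n)}$ vertices.

We need two standard tools. The first is the \emph{universal cover} of a
digraph at a vertex $w$, the oriented tree of non-backtracking walks from
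$w$. A homomorphism from a tree lifts to it uniquely once the lift of one
vertex is prescribed. Consequently, \emph{the amalgam (pushout) of trees
$Q_j$ along homomorphisms $P\to Q_j$ from a tree is a tree}. Indeed, lift the
$Q_j$ to the universal cover of the amalgam so that the lifts agree on one
vertex of $P$. They then agree on all of $P$, and so they embed the connected
amalgam in its cover.

The second is colour refinement. Put $\chi^{(0)}=\chi$. Let
$\chi^{(j+1)}(z)$ consist of $\chi^{(j)}(z)$ and the sets of
$\chi^{(j)}$-colours of the outneighbours and of the inneighbours of $z$.

\begin{lemma}\label{lem:ext}
Let $G\to K$ be onto on vertices and arcs, with $\chi^{(D)}$ constant on its
fibres. Let $T$ be a tree within distance $D$ of a subtree $T_0$, and let
$h:T\to K$. Then every $T_0\to G$ that agrees with $h$ on
$\chi^{(D)}$-colours extends to a homomorphism $T\to G$ that agrees with $h$
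on $\chi$-colours.
\end{lemma}

\begin{proof}
Extend outwards, keeping the $\chi^{(D-j)}$-colour correct at distance $j$.
Each arc of $K$ has a preimage in $G$, so the colour already achieved
guarantees a neighbour of the next required colour.
\end{proof}

\begin{lemma}\label{lem:tower}
Let $P$ be an oriented tree of diameter $d$, let $Q$ be an oriented tree with
two copies $\eps_1,\eps_2$, and fix the number of colours. There is a $C$
such that every instance with $n\ge2$ labels has a compression with at most
$2^{n^C}$ vertices if $d\le1$, and at most $\exp_d(Cn)$ vertices if $d\ge2$.
\end{lemma}

\begin{proof}
We use induction on $d$. Lemma~\ref{lem:edge} settles $d\le1$, so let
$d\ge2$. Put $D=|V(P)|+|V(Q)|$ and $Q^i=\eps_i[P]$. By Lemma~\ref{lem:ext},
after replacing $\chi$ with $\chi^{(D)}$ we may assume that $Q$ is the
smallest subtree containing $Q^1$ and $Q^2$. Let $Q'$ be the amalgam of $Q^1$
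and $Q^2$ along $\eps_1,\eps_2$. It is a tree, and a homomorphism from $P$
factors through $Q'$ exactly when it factors through both $\eps_1$ and
$\eps_2$.

\smallskip\noindent\emph{Case 1: $\eps_1(p)=\eps_2(p)$ for some vertex $p$.}
Let $K$ be the quotient of $G$ by $\chi^{(D)}$. Its size is bounded
independently of $n$. For each vertex $w$ of $K$, Lemma~\ref{lem:ext} gives a
colour-preserving homomorphism $\lambda_w$ to $G$ from the ball of radius $D$
in the universal cover at $w$. For $g:P\to K$ put
$f'(g)=f(\lambda_{g(p)}\tilde g)$, where $\tilde g$ is the lift sending $p$
to the centre. Given $h:Q\to K$, put $w=h(\eps_1(p))$, and let $\tilde h$ be
the lift sending $\eps_1(p)$ to the centre. By uniqueness of lifts,
$\lambda_w\tilde h$ is a counterpart of $h$.

\smallskip\noindent\emph{Case 2: $Q^1$ and $Q^2$ are disjoint.}
They are joined by a path $L$ with ends $q_i\in Q^i$. For a vertex $z$ of $G$
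put
\[
A^i(z)=\{(\chi k,f(k\eps_i)) : k:Q^i\to G,\ k(q_i)=z\}.
\]
The colouring $(\chi,A^1,A^2)$ has $2^{O(n)}$ colours. Apply
Lemma~\ref{lem:edge} to it, with a single label and the trees
$P,Q^1,Q^2,Q',L$. We get $K$ with $\exp_2(O(n))$ vertices.

Factor $g:P\to K$ through $Q'$ if possible, otherwise through one of the
$Q^i$ if possible, and otherwise through $P$. Replacing the factor by a
counterpart gives $g^*:P\to G$. Put $f'(g)=f(g^*)$. Whenever $g=k\eps_i$ with
$k:Q^i\to K$, we now have $(\chi k,f'(g))\in A^i(k(q_i))$. So for
$h:Q\to K$, a counterpart of $h|_L$ extends at both ends to a counterpart
of~$h$.

\smallskip\noindent\emph{Case 3: $O=Q^1\cap Q^2$ is nonempty and Case 1 does
not apply.}
The tree $O$ has diameter less than $d$. To see this, let $o$ be the centre
of $P$, a vertex or the midpoint of an arc. All of $O$ is within distance
$d/2$ of each $\eps_i(o)$. If $O$ contained a path of length $d$, both points
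would be its midpoint. Then $\eps_1$ and $\eps_2$ would agree on a vertex or
on an arc, and Case 1 would apply.

For $r:O\to G$ put
\[
A^i(r)=\{(\chi k,f(k\eps_i)) : k:Q^i\to G\text{ extends }r\}.
\]
Apply the induction hypothesis to the base $O$ and the tree $Q'$, with the
two copies $O\subseteq Q^i\to Q'$. Use the colouring $\chi^{(D)}$ and the
labelling $(A^1,A^2)$, which has $2^{O(n)}$ labels. We get $K$ with at most
$\exp_d(O(n))$ vertices, and a labelling $(B^1,B^2)$ of $\Hom(O,K)$.

For $g:P\to K$ we put $f'(g)=f(g^*)$, where $g^*:P\to G$ is chosen as
follows.
\begin{itemize}
\item If $g$ factors through $Q'$, replace the factor by a counterpart.
\item If $g=k\eps_i$ for just one $i$, extend a counterpart of $k|_O$ to
$Q^i$ by Lemma~\ref{lem:ext}, and compose it with $\eps_i$.
\item Otherwise let $g^*$ be any homomorphism with the $\chi$-colours of $g$.
One exists by Lemma~\ref{lem:ext}.
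\end{itemize}
In each case $g^*$ is a counterpart of $g$. Whenever $g=k\eps_i$ with
$k:Q^i\to K$, we have $(\chi k,f'(g))\in B^i(k|_O)$.

Now let $h:Q\to K$, and let $r$ be a counterpart of $h|_O$. Then
$(\chi h|_{Q^i},f'(h\eps_i))\in A^i(r)$ for $i=1,2$. The two extensions of
$r$ that witness this agree on $O$, and their union is a counterpart of $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sig}]
Proposition~\ref{prop:two} excludes all signatures other than those listed.
For one binary symbol, compress a labelling $f:\Gamma(G)\to H$ by
Lemma~\ref{lem:tower}. Then $f'$ is a homomorphism $\Gamma(K)\to H$, and
Lemma~\ref{lem:bound} gives both the existence of $\Omega(H)$ and the upper
bound.

Let all symbols be unary. For each $S\subseteq\tau$ such that no vertex of
$H$ lies in all the relations of $S$, let $Q_S$ be the amalgam of $P$ and the
$Q_R$ with $R\in S$. It is a tree. We have $\Gamma(G)\to H$ if and only if no
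$Q_S$ maps to $G$. This property passes to a compression for the trees $Q_S$,
so Lemmas~\ref{lem:edge} and~\ref{lem:bound} apply.

For the lower bound we follow \cite[Section~5]{FT}. The $d$-th iterate of the
arc graph construction $\delta$ is given by a tree template whose base is the
directed path with $d$ arcs. Put $b(k)=\binom{k}{\lfloor k/2\rfloor}$. If $G$
is $b(k)$-colourable, then $\delta(G)$ is $k$-colourable~\cite{PR}. Hence
$\Omega(K_n)$, which has no loop, contains a complete graph on $b^d(n)$
vertices, where $b^d$ is the $d$-th iterate of $b$. For $k\ge10$ we have
$b(k)/2\ge2^{k/2}$, so $b^d(n)\ge\exp_d(n/2)$.
\end{proof}

\section{Tree-like functors and the Foniok--Tardif condition}

The necessary condition of~\cite{FT} was derived from homomorphism dualities
of trees. We finish by showing that it is exactly the part of tree-likeness
that trees can detect.

\begin{prop}
Consider a template from digraphs to digraphs with a connected base.
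\begin{itemize}
\item[(a)] $\Gamma$ is tree-like if and only if $F\to\Go(\Lambda(F))$ for
every digraph $F$.
\item[(b)] For a tree $F$, we have $F\to\Go(\Lambda(F))$ if and only if
$\Lambda(F)$ is homomorphically equivalent to a tree.
\end{itemize}
\end{prop}

\begin{proof}
(a) One direction follows from $F\to\Gamma(\Lambda(F))$. For the other, take
$F=\Gamma(G)$ and use $\Lambda(\Gamma(G))\to G$.

(b) If $\Lambda(F)$ is equivalent to a tree $T$, then
$F\to\Gamma(T)=\Go(T)\to\Go(\Lambda(F))$. Conversely, a homomorphism
$F\to\Go(\Lambda(F))$ gives an endomorphism of $\Lambda(F)$ that factors
through a tree on each copy of $P$ and $Q$. Lift these copies to the
universal cover one at a time, moving outwards along $F$. Each new copy of
$Q$ is attached along one copy of the connected digraph $P$, so its lift can
be made to agree with the earlier ones. Thus $\Lambda(F)$ maps to a finite
subtree of the cover, which maps back to $\Lambda(F)$.
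\end{proof}

Proposition~\ref{prop:cycle} shows that testing trees $F$ is not enough.
Theorem~\ref{thm:main} shows that tree-likeness is enough for every prunable
base, and that with unrestricted outputs it fails to be enough for every
other tree base. We have not classified the individual templates whose base
is not prunable. In particular, we do not know whether every tree-like
functor from digraphs to digraphs with a connected base has a right adjoint.
Our theorems give a positive answer when $P$ is a star, and when $P$ and $Q$
are both trees.

\end{document}
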